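# Online Weighted Degree-Bounded Survivable Networks via Replaceable Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an online algorithm with polylogarithmic guarantees for *edge-weighted degree-bounded survivable network design*. In this problem a graph with edge weights and degree bounds is known in advance. Demands $(s,t,r)$ arrive one by one, and each asks for $r$ edge-disjoint paths between $s$ and $t$. To our knowledge, online algorithms that control both weight and degrees were previously known only for $r=1$.

Our algorithm is randomized and runs in polynomial time. It always provides more than $(1-\varepsilon)r$ paths. Given the optimal weight for the full requirements, it exceeds that weight and the degree bounds by a factor of $\mathrm{polylog}/\varepsilon$, however large the requirements are. Choosing $\varepsilon=1/k$, where $k$ is the largest requirement, gives exact connectivity at a factor of $k\cdot\mathrm{polylog}$.

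The same guarantee holds under an arbitrary system of packing constraints on the edges, with exhaustive search in place of a shortest-path computation. We obtain it from a covering program whose variables are short cycles of abstract links. One solution of this program is feasible however the links are routed. The algorithm can therefore reroute a congested link and keep its fractional solution.

## 1 Introduction

Degree-bounded network design is well understood offline. Fürer and Raghavachari [11] (J. Algorithms'94) approximate the minimum-degree Steiner tree to within one. Jain [16] (Combinatorica'01) gives a factor-two approximation for survivable network design. Lau, Naor, Salavatipour, and Singh [17] (STOC'07) combine the two directions: they meet all connectivity requirements with twice the optimal weight and degrees at most $2b_v+3$. These last two algorithms solve a linear program repeatedly and need all demands in advance.

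The online study of degree bounds began with Dehghani, Ehsani, Hajiaghayi, and Liaghat [8] (SODA'16), who handle unweighted Steiner forest. Dehghani, Ehsani, Hajiaghayi, Liaghat, Räcke, and Seddighin [9] (ICALP'16) add edge weights. They reduce the problem to a mixed packing/covering program in which each variable occurs in one covering constraint, and they point out that no online rounding of the natural cut relaxation is known. Their reduction contracts every pair that has been served. This works for a single path, but a pair served with few paths cannot be contracted when a later demand asks for more.

Higher connectivity has been studied online without degree bounds. Gupta, Krishnaswamy, and Ravi [13] (STOC'09) give a randomized $\tilde O(k\log^3 n)$-competitive algorithm, where $k$ is the largest requirement. Dehghani et al. [10] (ICALP'18) obtain a polylogarithmic ratio by giving up about half of the connectivity. Recently, Hajiaghayi and Seddighin [15] reduced the loss to $1+\varepsilon$, with ratio $O(\varepsilon^{-1}\log n\log^2 m)$.

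The algorithms of [13, 15] route along a low-stretch spanning tree that is sampled once, for one fixed cost function. Under degree bounds, the effective cost of a vertex depends on what has already been bought. Routes chosen in advance are known to behave badly with vertex capacities: oblivious routing then has a polynomial lower bound [14]. In this paper the routes change throughout the execution.

### 1.1 Our Results and Techniques

Let $G$ have $n$ vertices and $m$ edges, edge weights $w$, and integer degree bounds $b_v\ge1$. Let $w_{\mathrm{opt}}$ be the least weight of a subgraph that obeys the degree bounds and meets all demands *in full*. Let $\rho$ be the ratio of the largest weight to the smallest positive weight. For $0<\varepsilon\le1$, put
$$\beta=L^{10}/\varepsilon+L^{14},$$
where $L=\Theta(\log(n+m))$. The demands are chosen by an oblivious adversary.

**Theorem 1.1.** *There is a randomized polynomial-time online algorithm that always gives each demand $(s,t,r)$ more than $(1-\varepsilon)r$ edge-disjoint paths, with the following guarantees.*

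1. *Given $B\ge w_{\mathrm{opt}}$, with high probability its weight is $O(\beta)B$ and every vertex $v$ has degree $O(\beta)b_v$.*
2. *Without $B$, its expected weight is $O(\beta)w_{\mathrm{opt}}$, and the expectation of $\max_v\deg(v)/b_v$ is $O(\beta\log(2m\rho))$.*

Some dependence on $\rho$ in the second part is necessary even for Steiner tree [8, 9]. With $\varepsilon=1/k$ every demand is met exactly, and $\beta=kL^{10}+L^{14}$.

Theorem 1.1 is a case of a general result. Given a nonnegative matrix $A$ with $d$ rows and a column for each edge, define
$$\operatorname{load}(H)=\max_i\sum_{e\in H}A_{ie}.$$
The rows may express degree bounds, regional budgets, or several cost scenarios at once.

**Theorem 1.2.** *For every such $A$, there is a randomized online algorithm that always gives each demand more than $(1-\varepsilon)r$ edge-disjoint paths. Its expected load is $O(\beta)$ times the least load of a subgraph that meets all demands in full, where now $L=\Theta(\log(n+m+d))$. It runs in polynomial time, apart from calls to the path oracle of Section 1.2.*

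Our formulation also removes the randomness from [13, 15] when only the weight matters.

**Theorem 1.3.** *Without degree bounds, there is a deterministic exponential-time online algorithm that gives each demand more than $(1-\varepsilon)r$ edge-disjoint paths at weight $O(L^8/\varepsilon+L^{12})\,w_{\mathrm{opt}}$.*

We have not optimized the exponents, and for weights alone the randomized ratio of [15] is smaller. We do not settle the question in [15] of whether exact connectivity admits a polylogarithmic ratio independent of $k$.

**Covering small cuts by short cycles.** A closed walk crosses every cut an even number of times. So if we buy a closed walk that meets an edge set $Q$ an odd number of times, then $Q$ is never a cut of our solution. This parity argument, and the discount gained from the slack $\varepsilon r$, are due to Hajiaghayi and Seddighin [15]. They apply it to the fundamental cycles of a fixed tree, which go back to [13].

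We replace the tree by *links*. A link is a pair of vertices together with a length scale, and a *cell* is a cycle of at most four links. We show that the optimum yields a cheap family of cells that covers every relevant $Q$ many times, *whichever paths realize the links*. The family can thus be chosen in hindsight, for the lengths at the end of the execution.

**Replaceable paths.** We raise the cell variables multiplicatively, as in online set cover [2], and derive edge lengths from an exponential potential, as in [3, 9]. When the path of a link becomes longer than its scale by a logarithmic factor, we replace the path and keep the variables. The growth in length of the old path pays for the new one.

One random choice could cause many replacements and overload a vertex. To prevent this, each choice expires after logarithmically many replacements and is then drawn again.

### 1.2 Preliminaries

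The graph $G=(V,E)$ is a loopless multigraph, and each edge can be bought once. We write $\lambda_H(s,t)$ for the edge connectivity of $s$ and $t$ in $H$. We write $\delta_H(S)$ for the set of edges of $H$ with exactly one end in $S$. Let $N=n+m+d$ and $L=\lceil\log_2N\rceil$.

Through Section 5 we assume the following *promise*, which Appendix A removes: some $O\subseteq E$ meets all demands in full and has $\operatorname{load}(O)\le1$.

We delete every edge whose own load exceeds one. We append to $A$ a unit row for each edge, and one row whose entries all equal $1/m$. The promise still holds, and $A$ now has $R\le2N$ rows with entries in $[0,1]$. We ignore a demand if the same pair has already asked for at least as much, so at most $N^3$ demands remain. Since $\varepsilon=1/m$ already gives exact connectivity, we assume $\varepsilon\ge1/m$.

**The path oracle.** The input consists of positive edge lengths, numbers $\Delta>0$ and $\kappa\ge1$, and two vertices of a graph obtained from $G$ by identifying vertices. The oracle does one of two things:

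- it returns a path between the two vertices of length at most $2\Delta$ and load at most $2\kappa$; or
- it *fails*, which it may do only if no such path has length at most $\Delta$ and load at most $\kappa$.

Exhaustive search implements the oracle for any $A$. Appendix B implements it in polynomial time for weights and degrees.

We use two known facts. In both, $J$ is a subgraph of $G$ with edge lengths $\ell$.

**Fact 1.4.** *Let $(s_1,t_1),\dots,(s_p,t_p)$ be pairs with $\lambda_J(s_i,t_i)\ge q$. Let $d_i$ be the distance from $s_i$ to $t_i$ in $J$ after identifying $s_j$ with $t_j$ for all $j<i$. Then $\sum_id_i=O(\log^2(p+1))\,\ell(J)/q$.*

Indeed, Awerbuch, Azar, and Bartal [4] bound this sum by $O(\log^2(p+1))$ times the shortest Steiner forest; see Rule 2 in [5] for this form. The cut relaxation of Steiner forest has integrality gap at most two [1], and assigning $1/q$ to every edge of $J$ is feasible for it.

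**Fact 1.5** (region growing [6, 12, 18]). *For every $\Delta>0$ there is a map $c:V\to V$ with $\operatorname{dist}_J(v,c(v))\le\Delta$ for all $v$, such that $c(u)\ne c(v)$ for only $O(L)\,\ell(J)/\Delta$ edges $uv$ of $J$.*

### 1.3 Overview of the Paper

Section 2 buys a backbone that meets a polylogarithmic fraction of each requirement. Section 3 defines the covering program and constructs its comparison solution. Section 4 solves the program online while replacing paths, and Section 5 analyzes the edges that are actually bought. The appendices contain the doubling argument, the path oracle, and the deterministic algorithm.

## 2 Building a Backbone

We first run the contraction method of [9] many times in parallel, with a common potential.

**Lemma 2.1.** *There are a number $\Lambda=O(L^4)$ and a deterministic online algorithm that maintains $F\subseteq E$ with $\operatorname{load}(F)\le\Lambda-1$ and $\lambda_F(s,t)\ge r/(2\Lambda)$ for every demand $(s,t,r)$ so far.*

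**Proof.** A demand is in class $j$ if $2^j\le r<2^{j+1}$. For such a demand we choose $2^j$ paths, one at a time. Each is an $s$–$t$ path in the graph obtained by identifying the ends of every earlier demand of class $j$. The set $F$ is the union of all chosen paths.

Let $y_i$ be the load of the chosen paths on row $i$, counted with multiplicity. For a parameter $U_0\ge2$, put
$$\Phi_0=\sum_i e^{y_i/U_0},\qquad \ell_e=\frac1{U_0}\sum_iA_{ie}\,e^{y_i/U_0}.$$
To choose a path, call the oracle with $\kappa=1$. Start with $\Delta$ equal to the least edge length, and double it until the oracle succeeds. The result has load at most two and is at most four times as long as any path of load at most one. Since $e^x\le1+2x$ on $[0,1]$, adding it raises $\Phi_0$ by at most twice its length.

Lengths only grow, and every subset of $O$ has load at most one. So each chosen path raises $\Phi_0$ by at most eight times the corresponding distance in $O$ under the final lengths. Apply Fact 1.4 with $q=2^j$ to each of the $O(L)$ classes. With final values throughout, this gives
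$$\Phi_0-R\le O(L^3)\,\ell(O)\le O(L^3)\,\Phi_0/U_0.$$
A suitable $U_0=O(L^3)$ yields $\Phi_0\le2R$. Thus every $y_i$ is at most $\Lambda-1$, where $\Lambda=1+U_0\ln(2R)$.

For each $a\le2^j$, the union of the $a$-th paths of the class-$j$ demands so far connects each of these demands, by induction on their order. Hence every cut separating $s$ from $t$ is crossed by at least $2^j$ chosen paths. By the unit rows, each edge lies on at most $\Lambda$ chosen paths. The cut therefore contains at least $2^j/\Lambda\ge r/(2\Lambda)$ edges of $F$. ∎

From now on, $O^+$ denotes the union of $O$ and the final backbone, so $\operatorname{load}(O^+)\le\Lambda$. We set
$$\eta=\min\{\varepsilon,\ 1/(2\Lambda)\}.$$

## 3 Finding the Right Covering Program

Let $h$ be the least integer with $2^h\ge24N^3$. A *scale* is one of $1,2,4,\dots,2^{h+2}$.

**Definition 3.1.** An *edge link* is a pair $(e,\Delta)$ of an edge and a scale. A *path link* is a triple $(u,v,\Delta)$, where $\{u,v\}$ is an unordered pair of distinct vertices and $\Delta$ is a scale. An edge link is *realized* by its edge, and a path link by any $u$–$v$ path.

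A *cell* $\tau$ is a nonempty set of at most four links such that every vertex is an end of an even number of them, and their scales differ by a factor of at most two. Its largest scale is denoted $\Delta(\tau)$.

There are $N^{O(1)}$ cells. Fix a realization of the links and a set $Q\subseteq E$. The *parity* of a link is the number of edges of $Q$ on its path, modulo two. A cell is *$Q$-odd* if the parities of its links sum to one.

**Lemma 3.2.** *If $H$ contains the paths of all links of a cell $\tau$, then $\tau$ is not $\delta_H(S)$-odd for any $S\subseteq V$.*

**Proof.** The parity of each link of $\tau$ equals the number of its ends in $S$, modulo two. Every vertex is an end of an even number of these links. ∎

Call $Q$ *dangerous* for the current demand $(s,t,r)$ if two conditions hold:

- $|Q|\le(1-\varepsilon)r$;
- $Q\cap F=\delta_F(S)$ for some $S$ separating $s$ from $t$, where $F$ is the current backbone.

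If $H\supseteq F$ and $\lambda_H(s,t)\le(1-\varepsilon)r$, then a minimum $s$–$t$ cut of $H$ is dangerous. Our covering program therefore asks for a $Q$-odd cell for every dangerous $Q$.

Given edge lengths $\ell$, call a link *sound* if it can be realized inside $O^+$ with length at most its scale.

**Lemma 3.3.** *For all lengths $\ell\in[1,24N^2]^E$ there is a multiset $\mathcal C$ of cells, made of sound links, with the following properties.*

1. *$\sum_{\tau\in\mathcal C}\Delta(\tau)=O(L^2)\,\ell(O^+)$.*
2. *For every realization of the sound links by paths of $G$, every demand $(s,t,r)$, and every $Q$ dangerous for it, at least $\eta r$ members of $\mathcal C$ are $Q$-odd.*

**Proof.** For $0<j<h$, let $c_j$ be the map of Fact 1.5 for the graph $O^+$ and radius $2^j$. Let $c_0$ be the identity. Let $c_h$ map each component of $O^+$ to one of its vertices. Both conclusions of Fact 1.5 then hold for all $0\le j\le h$.

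We add sets of links modulo two, and we omit any link whose two ends coincide. For a vertex $v$ and $0\le j<h$, define the *spoke*
$$\sigma_j(v)=\big(c_j(v),\,c_{j+1}(v),\,2^{j+2}\big).$$
For an edge $e=uv$ of $O^+$, let $a\ge0$ be the least integer with $\ell_e\le2^a$. Define the *rungs*
$$\pi_0=(e,2^{a+2}),\qquad \pi_j=\big(c_j(u),\,c_j(v),\,2^{\max(j,a)+2}\big)\quad(1\le j\le h).$$
Spokes and rungs are sound by the triangle inequality, and $\pi_h$ is omitted. Every vertex has even degree in
$$Z_j=\pi_j+\pi_{j+1}+\sigma_j(u)+\sigma_j(v).$$
The rungs telescope, so
$$\sum_{j<h}Z_j=\pi_0+\sum_{j<h}\sigma_j(u)+\sum_{j<h}\sigma_j(v).\tag{1}$$

We write each $Z_j$ as a sum of cells.

- If $j\ge a$, then $Z_j$ is empty or is a cell of scale at most $2^{j+3}$. It is empty unless $c_j$ or $c_{j+1}$ maps $u$ and $v$ to different vertices.
- If $j<a$, replace both spokes in $Z_j$ by the path links with the same ends and scale $2^{a+2}$. The result is a cell or is empty. A spoke plus its replacement is a sum of two-link cells, one for each pair of consecutive scales between them. All these links are sound, and the scales of all these cells sum to $O(\ell_e)$.

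Let $\mathcal C_e$ be the multiset of cells obtained for $e$, and let $\mathcal C$ be the multiset union of the $\mathcal C_e$. The first case contributes $O(L)\ell(O^+)$ for each $j$, by Fact 1.5. The second contributes $O(L)\ell_e$ for each $e$. This proves property 1.

Now fix a realization and a dangerous $Q$. Let $\psi(v)\in\{0,1\}$ be the sum, modulo two, of the parities of the spokes $\sigma_j(v)$. Call an edge $e=uv$ of $O^+$ *frustrated* if $\mathbf 1[e\in Q]+\psi(u)+\psi(v)$ is odd. By (1), if $e$ is frustrated then $\mathcal C_e$ contains a $Q$-odd cell. It remains to find $\eta r$ frustrated edges.

If $\psi(s)\ne\psi(t)$, at least $r$ edges of $O$ have ends with different values of $\psi$. Those outside $Q$ are frustrated, and there are at least $\varepsilon r$ of them.

If $\psi(s)=\psi(t)$, take any $s$–$t$ path in the current backbone. It has an odd number of edges in $Q$, and $\psi$ changes an even number of times along it. So it contains a frustrated edge. By Lemma 2.1 there are at least $r/(2\Lambda)$ edge-disjoint such paths. ∎

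## 4 Online Covering with Replaceable Paths

**Parameters.** Let $\theta=C_0L$ and $M=N^{C_0}$, where the constant $C_0$ is fixed in Lemma 5.1. Let
$$\Gamma=\lceil80\ln(12R)\rceil,\qquad U=C_1L^5\Lambda/\eta,$$
where the constant $C_1$ is sufficiently large in terms of $C_0$.

**Charges and lengths.** We keep a new vector $y\in\mathbb R^R$, initially zero. To *charge* an amount $p$ to a path $P$ means to add $p\sum_{e\in P}A_{ie}$ to every $y_i$. Put
$$\Phi=\sum_ie^{y_i/U},\qquad \ell_e=m\sum_iA_{ie}\,e^{y_i/U}.$$
Lengths never decrease, and $1\le\ell_e\le m\Phi$.

**Links.** Each link is *open*, *fixed*, or *dead*. Open and fixed links have a current path. To *route* a path link of scale $\Delta$, call the oracle with $\Delta$ and $\kappa=\Lambda$. To route an edge link, return its edge if that edge has length at most $2\Delta$, and fail otherwise. A link dies when its routing fails.

Initially we route all links, and those that survive are open. A cell is *live* if none of its links is dead.

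**Cells and tickets.** Each cell has a variable $z_\tau$, initially $z_0=1/\sum_\tau\Delta(\tau)$. Let $p_\tau$ be the minimum of $1$ and the least power of two that is at least $z_\tau$.

A *ticket* for $\tau$ has probability $p_\tau$ and *wins* with that probability, independently of everything else. It stays valid until one of three things happens: $p_\tau$ changes, $\tau$ dies, or its links have received a total of $\Gamma$ replacement paths since it was issued. The *mass* of a link is the sum of the probabilities of the valid tickets whose cells contain it.

Let $\mathrm{Odd}(Q)$ be the set of live cells that are $Q$-odd under the current paths. For the current demand $(s,t,r)$, call $Q$ *light* if $z_\tau<1$ for all $\tau\in\mathrm{Odd}(Q)$ and
$$\sum_{\tau\in\mathrm{Odd}(Q)}z_\tau<\theta r.$$

A *trial graph* consists of $F$ and the current paths of a random set of live cells. Each live cell $\tau$ is chosen independently with probability $p_\tau$, using fresh randomness. Trial graphs are never bought.

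> **Algorithm 1.** When $(s,t,r)$ arrives, update and buy the backbone. Then repeatedly apply the first applicable rule.
>
> 1. **Replace.** If the path of an open link of scale $\Delta$ is longer than $\Gamma\Delta$, route the link again. If this succeeds, charge the mass of the link to the new path, and buy that path if a valid winning ticket contains the link. Tickets that reach $\Gamma$ replacements expire after this step.
> 2. **Fix.** If an open link has mass at least one, buy its path, charge $1$ to that path, and declare the link fixed.
> 3. **Issue.** If a live cell $\tau$ has no valid ticket, issue one and charge $p_\tau$ to the path of each of its open links. If the ticket wins, buy these paths.
> 4. **Test.** Draw $M$ trial graphs. In each one with $\lambda(s,t)\le(1-\varepsilon)r$, take the edge set of a minimum $s$–$t$ cut.
>    - If one of these sets $Q$ is light, let $\Delta_0$ be the least value of $\Delta(\tau)$ over $\mathrm{Odd}(Q)$. Multiply $z_\tau$ by $1+\Delta_0/\Delta(\tau)$ for all $\tau\in\mathrm{Odd}(Q)$. We call this a *raise*.
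>    - Otherwise the demand is finished. If the bought graph still has $\lambda(s,t)\le(1-\varepsilon)r$, buy all of $E$.
>
> Abort if $\Phi$ exceeds $4R$, or if a raise finds $\mathrm{Odd}(Q)$ empty.

The outcomes of the tickets affect only which edges are bought. The paths, variables, charges, and issue times do not depend on them.

An open link always has mass below two, because Fix precedes Issue. Every path has load at most $2\Lambda$. One step therefore raises each $y_i$ by at most $8\Lambda\le U$. Up to and including an aborting step, we thus have $\Phi\le12R$, and all lengths lie in $[1,24N^2]$.

In the next three lemmas, fix an execution up to some step, and let $y$, $\Phi$, $\ell$, and $z$ be the values after that step. Put
$$W=\sum_\tau\Delta(\tau)z_\tau,\qquad D=\sum_{\text{successful replacements}}(\text{mass of the link})\cdot(\text{its scale}).$$

**Lemma 4.1.** $D\le mU\Phi/80$.

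**Proof.** Consider a path at the moment it is replaced. Every valid ticket containing its link has been charged to it, either when the ticket was issued or when the path was chosen. Its total charge is therefore at least the mass of the link. Its length exceeds $\Gamma\Delta$ and never decreases afterwards.

The sum, over all charges, of the amount times the final length of the charged path equals $m\sum_iy_ie^{y_i/U}$. Hence
$$\Gamma D\le m\sum_iy_ie^{y_i/U}\le mU\ln(12R)\,\Phi.\qquad∎$$

**Lemma 4.2.** *Every raise has $\mathrm{Odd}(Q)\neq\emptyset$, and $W=O(L^4\Lambda/\eta)\,m\Phi$.*

**Proof.** Take $\mathcal C$ from Lemma 3.3 for the final lengths. A sound link has a realization of load at most $\Lambda$ whose length was at most its scale at all earlier times. So sound links never die, and the cells of $\mathcal C$ are always live.

Every set $Q$ found by Test is dangerous. At each raise, Lemma 3.3 therefore places at least $\eta r$ members of $\mathcal C$ in $\mathrm{Odd}(Q)$, whatever the current paths are.

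A raise increases $W$ by less than $\theta r\Delta_0$. Since $\log_2(1+x)\ge x$ on $[0,1]$, it increases
$$\sum_{\tau\in\mathcal C}\Delta(\tau)\log_2z_\tau$$
by at least $\eta r\Delta_0$. Each $z_\tau$ stays in $[z_0,2]$, so this sum grows by at most $O(L)\sum_{\tau\in\mathcal C}\Delta(\tau)$ in total. Initially $W=1$. Thus
$$W\le1+\frac\theta\eta\cdot O(L^3)\,\ell(O^+).$$
Finally, $\ell(O^+)\le m\Lambda\Phi$. ∎

**Lemma 4.3.** *The algorithm never aborts.*

**Proof.** Define the *price* of a charge as its amount times the length of the path just before the step. Since $e^x\le1+2x$ on $[0,1]$, a step increases $\Phi$ by at most $2/(mU)$ times its total price. When Fix or Issue is applied, every open link has length at most $\Gamma$ times its scale. There are four kinds of charges.

- **Replacements** have total price at most $2D$.
- **Tickets that follow an expiry by $\Gamma$ replacements.** No raise occurs in between, so the old and new tickets have the same probability $p$. The new ticket has price at most $4p\Gamma\Delta(\tau)$. Through the $\Gamma$ replacements, the old ticket contributed at least $p\Gamma\Delta(\tau)/2$ to $D$. These tickets therefore cost at most $8D$ in total.
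- **All other tickets.** For a fixed cell $\tau$, these have distinct powers of two as probabilities, each at most $2z_\tau$. Their total price over all cells is at most $16\Gamma W$.
- **Fixing a link** of scale $\Delta$ has price at most $\Gamma\Delta$. Its mass is at least one, so $\Delta\le\sum2z_\tau\Delta(\tau)$, where the sum is over the cells that contain it. Each cell has at most four links, so the total is at most $8\Gamma W$.

By Lemmas 4.1 and 4.2,
$$\Phi-R\le\frac{2}{mU}\,(10D+24\Gamma W)\le\frac\Phi4+O\!\left(\frac{L^5\Lambda}{\eta U}\right)\Phi\le\frac\Phi2$$
when $C_1$ is large enough. So $\Phi\le2R$ after every step. Lemma 4.2 excludes the other reason to abort. ∎

**Lemma 4.4.** *The algorithm makes $N^{O(1)}$ steps. The number of Tests is at most $N^c$, for an absolute constant $c$ that does not depend on $C_0$.*

**Proof.** Each raise doubles some variable, and the variables stay in $[z_0,2]$. Every other Test finishes a demand. This bounds the number of Tests.

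A successful replacement of positive mass adds at least $z_0$ to $D$, and $D=N^{O(1)}$ by Lemma 4.1. Each link is fixed at most once and dies at most once. Apart from the first ticket of a cell, each ticket follows a raise or a replacement of positive mass. Between two changes of the lengths, a link of mass zero is replaced at most once, because $\Gamma>2$. ∎

## 5 Putting Everything Together

Algorithm 1 always provides the stated connectivity, because of the last instruction of Test. We show that this instruction rarely buys anything, and then bound the remaining purchases.

**Lemma 5.1.** *For a suitable $C_0$, the probability that the algorithm ever buys all of $E$ is at most $N^{-2}/2$.*

**Proof.** Condition on all trial graphs drawn before some Test. This fixes the paths and the variables, but reveals nothing about which tickets win.

Every live cell has a valid ticket at this moment. If that ticket wins, all current paths of the cell have been bought. So the bought graph contains a graph that is distributed as a trial graph and is independent of the $M$ new trials.

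Let $f$ be the probability that a trial graph has $\lambda(s,t)\le(1-\varepsilon)r$. By Lemma 3.2, no cell chosen for such a graph is $Q$-odd for its minimum cut $Q$. For a fixed set $Q$ that is not light, the probability of choosing no cell of $\mathrm{Odd}(Q)$ is at most $e^{-\theta r}$. There are at most $(m+1)^r$ sets of size below $r$.

Hence one trial produces a light set with probability at least $f-\xi$, where $\xi=(m+1)e^{-\theta}$. Write $g=\max\{0,f-\xi\}$. The probability that this Test finishes the demand while the bought graph is insufficient is at most
$$f(1-g)^M\le\xi+g(1-g)^M\le\xi+1/M.$$
Sum this over the at most $N^c$ Tests, and take $C_0$ large enough. ∎

**Theorem 5.2.** *Under the promise, Algorithm 1 has load $O(\beta)$ with probability at least $1-N^{-2}$, and also in expectation.*

**Proof.** Condition on all trial graphs, and fix a row $i$. Set aside the backbone and a possible purchase of all of $E$. The remaining load on row $i$ is at most a sum of independent variables: one constant for each fixed link, and one variable for each ticket.

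A ticket is responsible for at most $4+\Gamma$ paths. So every variable is at most $2\Lambda(4+\Gamma)\le U$. Each path that a ticket could buy has been charged the probability of that ticket. The expectation of the sum is therefore at most $y_i\le U\ln(12R)$.

By the Chernoff bound and a union bound over the rows, every row has load $O(UL)$, except with probability $N^{-2}/2$. The backbone adds at most $\Lambda$, and
$$UL=O(L^6\Lambda/\eta)=O(\beta).$$
Lemma 5.1 now gives the claimed probability. The load never exceeds $m\le N$, so the bound on the expectation follows. ∎

**Proof of Theorems 1.1 and 1.2.** For the first part of Theorem 1.1, take one row with entries $w(e)/B$. For each vertex $v$, take a row with entry $1/b_v$ on the edges at $v$. (If $B=0$, delete the edges of positive weight and omit the weight row.) Apply Theorem 5.2. The running time follows from Lemma 4.4 and Appendix B. The second part, and Theorem 1.2, follow from Appendix A. ∎

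## A Doubling Method

Suppose the promise may be false. In addition to the aborts of Algorithm 1, abort a run in any of these cases:

- a demand is infeasible after the deletion of heavy edges;
- the backbone finds no path;
- the backbone's next path would raise $\Phi_0$ above $2R$.

None of these happens under the promise. Lemmas 4.1, 4.4, and 5.1, and the load estimate in Theorem 5.2, use only the bounds on the two potentials. So every run, aborted or not, takes polynomially many steps and has expected load $O(\beta)$ in its own scaling.

For Theorem 1.2, run the algorithm on $A/\alpha$, starting with $\alpha$ equal to half the least positive entry of $A$. After an abort, double $\alpha$, start a new run, and replay all demands. If the optimum is zero, the first run succeeds and buys only edges of load zero. Otherwise the last $\alpha$ is less than twice the optimum, and the expected loads of the runs form a geometric series.

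For the second part of Theorem 1.1, double $B$ in the same way, starting from half the least positive weight. The expected weights sum to $O(\beta)w_{\mathrm{opt}}$. There are $O(\log(2m\rho))$ runs, and each adds $O(\beta)$ in expectation to $\max_v\deg(v)/b_v$.

## B A Polynomial Path Oracle for Weights and Degrees

Compute a shortest path for the lengths $\ell_e/\Delta+w(e)/(\kappa B)$. Return it if its total is at most two, and fail otherwise. A path of length at most $\Delta$ and load at most $\kappa$ has total at most two, so the oracle fails only when it is allowed to.

A returned path has length at most $2\Delta$ and weight at most $2\kappa B$. It is simple, so it has at most two edges at each vertex, even after vertices have been identified. Its load is therefore at most two on each degree row, and at most one on each appended row.

## C A Deterministic Algorithm for Weights Alone

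**Proof of Theorem 1.3.** By Appendix A we may assume that $B\ge w_{\mathrm{opt}}$ is given. Buy the backbone, and fix the lengths $\ell_e=1+mw(e)/B$. Then $\ell(O^+)\le2m\Lambda$.

Realize each link once, by a shortest admissible path, and declare the link dead if that path is longer than its scale. For each demand, search exhaustively for light dangerous sets, and perform raises until none remains.

The proof of Lemma 4.2 gives $W\le W^*$ for a known $W^*=O(L^4\Lambda/\eta)\,m$. We may take $W^*$ to be at least the total scale of $\mathcal C$, and we discard in advance all cells of scale above $W^*$. A run with too small a $B$ is aborted before $W$ exceeds $W^*$.

We buy every cell with $z_\tau\ge1$; these have total scale at most $W$. We *select* further cells by a potential of the kind used in [2, 7]. Let $\omega$ be the total scale of the selected cells, and let $z(Q)=\sum_{\tau\in\mathrm{Odd}(Q)}z_\tau$. Put
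$$\Psi=e^{(\omega-2W)/W^*}+\sum_{r=1}^m(2m+2)^{-r}\sum_Qe^{z(Q)},$$
where the inner sum is over the sets $Q$ with $|Q|<r$ for which no selected cell is $Q$-odd. Initially $\Psi\le1+e<4$.

Process each raise one cell at a time. When $z_\tau$ grows by $\delta$, consider selecting $\tau$ with probability $1-e^{-\delta}$. This leaves the expectation of the double sum unchanged. With $x=\Delta(\tau)/W^*\le1$, it multiplies the expectation of the first term by at most
$$\big(1+\delta(e^x-1)\big)\,e^{-2\delta x}\le1.$$
So one of the two choices does not increase $\Psi$. We make that choice, and we buy the paths of every selected cell.

Since $\Psi<4$ throughout, we have $\omega\le4W^*$. Moreover, every $Q$ with $|Q|<r$ and $z(Q)\ge\theta r$ has a selected $Q$-odd cell. When a demand is finished, no dangerous set is light, so every dangerous set has a bought odd cell. By Lemma 3.2, the bought graph has $\lambda(s,t)>(1-\varepsilon)r$.

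The bought cells have total length $O(W^*)$. Together with the backbone, the weight is therefore $O(L^4\Lambda/\eta)B=O(L^8/\varepsilon+L^{12})B$. ∎
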